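\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assmp}{Assumption}

\begin{document}
\title{Asymptotic Normality of Maximum Likelihood Estimators via Subsets, with an Application to the Coalescent with Recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the limit distribution of the maximum likelihood estimator of the mutation and recombination rates under the coalescent with recombination, for a fixed number of chromosomes of growing length $L$. The likelihood is exact, with no Markov or composite approximation. At every parameter value the estimator converges at the optimal rate $L^{-1/2}$. At Lebesgue-almost every value the model is locally asymptotically normal, the estimator is asymptotically normal and efficient, and the likelihood ratio statistic has a chi-squared limit. The proofs develop the subset argument, in which part of the data is used to control the likelihood of all of it. They also use an entropy bound on the Fisher information for the speed of a hidden reversible Markov chain. The bound does not depend on the size of the state space.
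\end{abstract}

\section{Introduction}\label{sec:intro}
The coalescent with recombination \cite{Hudson} is the standard model for DNA sequences sampled from a population. Algorithms for maximizing its likelihood date back some thirty years \cite{GM,KYF,FD}, but it has remained open whether the maximum likelihood estimator (MLE) obeys the usual large sample theory. The data form one dependent observation. The genealogies along the chromosome are not a Markov process, and their correlations are not summable. Results for hidden Markov models \cite{BRR} therefore do not apply.

The closest results concern substitutes for the likelihood or for the model. Fearnhead \cite{F03} and Wiuf \cite{Wiuf} prove consistency of composite likelihood estimators, and the information in the composite likelihood is reported to grow like $L/\log L$ in the sequence length $L$ \cite{F04}. The sequentially Markov coalescent \cite{MC} discards part of the dependence; its rates of forgetting are studied in \cite{Terhorst}. Griffiths and Jenkins \cite{GJ} study the MLE when the whole history of the haplotype frequencies is observed. For the exact model there are covariance bounds for the trees at two distant sites \cite{DPP} and limit theorems for the material carried by one ancestor \cite{LMS}. We know of no published rate or limit distribution for the MLE in the exact model.

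We supply both. Let $\theta=(\mu,\rho)$ consist of the mutation and recombination rates, and let $\theta^0$ be its true value. We show that $\sqrt L(\hat\theta_L-\theta^0)$ is bounded in probability for every $\theta^0$. For almost every $\theta^0$,
\[
 \sqrt L(\hat\theta_L-\theta^0)\Rightarrow \rN\{0,\cI(\theta^0)^{-1}\},
\]
and this covariance is the efficiency bound. We do not know whether the exceptional null set is empty.

Our starting point is the subset argument, introduced by Jiang \cite{Jiang} for crossed random effects and made general by Ekvall and Jones \cite{EJ}. If a tractable subcollection of the data rules out a parameter value, then so does the full likelihood. A covering argument makes this uniform, provided the likelihood does not vary too fast. In \cite{EJ} any polynomial bound on the score suffices, since the goal is consistency. A limit distribution requires the right order, $\sqrt L$. It also requires that suitable subcollections retain nearly all of the information.

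The case of two chromosomes shows what is at stake. The sites at which they differ form a Cox process with intensity $2\mu T_x$, where $T_x$ is the coalescence time at position $x$. It is known \cite{G81,Hudson} that $T_x$ is standard exponential and
\begin{equation}\label{eq:cov}
 \cov(T_0,T_x)=\frac{z+18}{z^2+13z+18},\qquad z=2\rho|x|.
\end{equation}
The number of differences thus has variance of order $L\log L$, and Watterson's estimator \cite{Watterson} of $\mu$ has variance of order $(\log L)/L$. The logarithm comes from long stretches on which the two chromosomes agree. We avoid it by using statistics that vanish on such stretches. In the other direction, the information about $\rho$ cannot be bounded adequately by revealing the ancestral history, whose number of events grows roughly quadratically in $L$ \cite{msprime}. We bound it by entropy instead.

Several other ideas are borrowed. Combining tests with continuity of the likelihood ratio is classical \cite{IH}. The Hilbert space of local statistics is modeled on the one used for interacting particle systems \cite{KL}. Reflection positivity comes from statistical mechanics \cite{FILS}, and entropy balances for filters appear in \cite{MN}.

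Section \ref{sec:theory} gives sufficient conditions for asymptotic normality, and Section \ref{sec:appl} verifies them for the coalescent. Section \ref{sec:disc} discusses what remains open. The longer proofs are in Appendix \ref{app}.

\section{Asymptotic normality using subsets of the full data}\label{sec:theory}
Let $Y$ be a marked point process on the line whose law $\pr_\theta$ is invariant under shifts and reflections. The parameter $\theta=(\mu,\rho)$ ranges over a compact rectangle $\Theta\subset(0,\infty)^2$. We observe $Y$ on $[0,L)$, where $L$ is an integer tending to infinity. The observation has density $p_\theta$ with respect to a measure $\nu$, and the score is $S_L(\theta)=\nabla\log p_\theta$, with components $S_{L,i}$. Put $Z_L(\theta)=p_\theta/p_{\theta^0}$, and let $\hat\theta_L$ be any measurable maximizer of $Z_L$ over $\Theta$. Unsubscripted $\pr$ and $\E$ refer to $\theta^0$ in this section. Constants $c,C>0$ may change from line to line and do not depend on $\theta$ or $L$.

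\begin{assmp}\label{A:reg}
(a) The set $\{p_\theta>0\}$ does not depend on $\theta$, and $p_\theta(y)$ is continuously differentiable in $\theta$. (b) $\E_\theta|S_L(\theta)|^2\le CL$. (c) There is a statistic $V_L\geq0$ with $\E_\theta V_L\le CL$ such that $\log p_\theta+V_L\mu^2/2$ is convex in $\mu$.
\end{assmp}

Parts (a) and (b) imply
\begin{equation}\label{eq:hell}
 \int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2\dd\nu\le CL|\theta-\theta'|^2,\qquad
 \int_A|\nabla p_\theta|\,\dd\nu\le\{CL\,\pr_\theta(A)\}^{1/2}.
\end{equation}
By the second bound and Egorov's theorem, $\nabla p_\theta$ is continuous in $L^1(\nu)$. Hence, for bounded $f$ depending on $[0,L)$, the mean $\E_\theta f$ is continuously differentiable with gradient $\E_\theta[fS_L(\theta)]$. By part (c), on a $\mu$-interval of length $\delta$, $\log p_\theta$ exceeds the larger of its endpoint values by at most $V_L\delta^2/8$.

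The next lemma is a version of the subset inequality \cite{Jiang,EJ} for short segments. We apply it to events determined by a subcollection, so that its right side does not involve the full likelihood.

\begin{lem}\label{lem:subset}
Under Assumption \ref{A:reg}, if $e\subset\Theta$ is a segment parallel to the $\rho$-axis with length $O(L^{-1/2})$, then for every event $A$ determined by the data and every $a>0$,
\[
 \pr\Big(A\cap\big\{\sup_{e}Z_L\ge a\big\}\Big)\le Ca^{-1}\sup_{\theta\in e}\pr_\theta(A)^{1/2}.
\]
\end{lem}
\begin{proof}
The left side is at most $a^{-1}\int_A\sup_e p_\theta\,\dd\nu$. Bound the supremum by the value at an endpoint plus $\int_e|\partial_\rho p_\theta|\dd\rho$, and use \eqref{eq:hell}.
\end{proof}

\begin{assmp}\label{A:id}
For every $\theta^0$ and $\veps>0$ there are events $A_L$, determined by a subcollection of the data, and a constant $C_\veps$, such that $\liminf_L\pr(A_L)\ge1-\veps$ and $\pr_\theta(A_L)\le C_\veps(\sqrt L|\theta-\theta^0|)^{-6}$ for all $\theta\in\Theta$.
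\end{assmp}

These two assumptions give the rate. For the limit distribution we use sums of statistics computed on short intervals. Suppose each bounded interval $I$ has an indicator $\chi_I$ that depends only on the data in $I$. We require that $\chi_I$ be compatible with shifts and reflections, that it increase with $I$, that $\E_\theta\chi_{[0,1)}>0$, and that $\inf_\theta\E_\theta\chi_{[0,r)}\to1$ as $r\to\infty$.

\begin{defn}
A bounded function $f$ of the data in $I$ is \emph{admissible} on $I$ at $\theta$ if $\E_\theta f=0$ and $f=0$ whenever $\chi_I=0$. Let $\cA_\theta$ be the linear space of functions admissible on $[0,r)$ for some integer $r$.
\end{defn}

For $f$ depending on $[0,r)$, write $f_j$ for its shift to $[j,j+r)$ and $\Sigma_Lf=\sum_{j=0}^{L-r}f_j$.

\begin{assmp}\label{A:dep}
(a) If $F$ and $F'$ are bounded by one and depend on intervals of length $R\ge1$ at distance $g\ge1$, then $|\cov_\theta(F,F')|\le C\{(R/g)^{3/2}+1/g\}$. The term $1/g$ can be omitted if both are admissible.

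(b) Let $\sigma$ be reflection about an integer $x$. If bounded $F$ and $G$ depend on bounded intervals on opposite sides of $x$, then
$\cov_\theta(F,G)^2\le\cov_\theta(F,F\circ\sigma)\,\cov_\theta(G,G\circ\sigma)$.

(c) For $f\in\cA_\theta$, $L^{-1/2}\Sigma_Lf\Rightarrow\rN(0,\sum_{j\in\mathbb Z}\E_\theta[ff_j])$ under $\pr_\theta$.
\end{assmp}

By (a), the formula
\[
 \langle f,f'\rangle_\theta=\sum_{j\in\mathbb Z}\E_\theta[ff'_j]=\lim_L L^{-1}\cov_\theta(\Sigma_Lf,\Sigma_Lf')
\]
defines a semi-inner product on $\cA_\theta$. Let $\ell_{\theta,i}(f)$ be the derivative of the mean of the fixed function $f$ with respect to the $i$th parameter, at $\theta$. We have $\E_\theta[S_{L,i}\Sigma_Lf]=(L-r+1)\ell_{\theta,i}(f)$, so Assumption \ref{A:reg}(b) gives $|\ell_{\theta,i}(f)|\le C\|f\|_\theta$. Hence $\ell_{\theta,i}=\langle t_i,\cdot\rangle_\theta$ for some $t_i=t_i(\theta)$ in the Hilbert space completion of $\cA_\theta$. Define
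\[
 \cI_{ij}(\theta)=\langle t_i,t_j\rangle_\theta.
\]
This bounded matrix is the information per unit length available to local statistics. The following lemma says that they miss nothing: if they did, the missing part would itself yield a better local statistic.

\begin{lem}\label{lem:local}
Under Assumptions \ref{A:reg} and \ref{A:dep}, if $f$ is admissible on $[0,r)$ at $\theta$ and $|f|\le a$, then
\[
 \E_\theta|S_{L,i}(\theta)-\Sigma_Lf|\le C\sqrt L\,\|t_i-f\|_\theta+o(\sqrt L).
\]
Here $C$ does not depend on $f$, and the remainder is uniform in $\theta$ and $f$ for given $r$ and $a$.
\end{lem}
\begin{proof}
Put $D=S_{L,i}-\Sigma_Lf$ and $\chi=\chi_{[0,L)}$. Let $F=\chi(\operatorname{sign}D-b)$, with $b\in[-1,1]$ chosen so that $\E_\theta F=0$. Then $F\in\cA_\theta$ and $|F|\le2$, so $\|F\|_\theta^2\le CL$ by Assumption \ref{A:dep}(a). Since $\E_\theta D=0$ and $\E_\theta D^2=O(L)$,
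\[
 \E_\theta[FD]\ge\E_\theta|D|-2\E_\theta[(1-\chi)|D|]=\E_\theta|D|-o(\sqrt L).
\]
On the other hand,
\[
 \E_\theta[FD]=\langle t_i-f,F\rangle_\theta+\sum_{j\notin[0,L-r]}\E_\theta[Ff_j].
\]
The first term is at most $C\sqrt L\|t_i-f\|_\theta$. In the sum, the $O(r)$ terms whose interval meets $[-2,L+2]$ contribute $O(1)$. For $h=1,2,4,\dots$, let $G_h$ be the sum of $f_j$ over $2h\le j-L<4h$, and let $\sigma$ be reflection about $L+h$. Assumption \ref{A:dep}(a) gives
\[
 \cov_\theta(F,F\circ\sigma)\le C\min\{1,(L/h)^{3/2}\},\qquad \cov_\theta(G_h,G_h\circ\sigma)=O(h^{2-3/2}).
\]
By Assumption \ref{A:dep}(b), $\sum_h|\E_\theta[FG_h]|=O(\sum_hh^{1/4}\min\{1,(L/h)^{3/4}\})=O(L^{1/4})$. The terms to the left of zero are treated in the same way.
\end{proof}

Write $\Delta_L=L^{-1/2}S_L(\theta^0)$, $\cI=\cI(\theta^0)$ and $q_L(u)=u^\tsp\Delta_L-u^\tsp\cI u/2$.

\begin{lem}\label{lem:lan}
Under Assumptions \ref{A:reg} and \ref{A:dep}, $\Delta_L\Rightarrow\rN(0,\cI)$ for every $\theta^0$, and the functions $\cI_{11}$ and $\cI_{22}$ are lower semicontinuous. If $\theta^0$ is an interior point of $\Theta$ and a Lebesgue point of both, then for every $u\in\mathbb R^2$,
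\begin{equation}\label{eq:lan}
 \log Z_L(\theta^0+u/\sqrt L)=q_L(u)+o_\pr(1).
\end{equation}
\end{lem}

The proof, in Appendix \ref{app}, integrates Lemma \ref{lem:local} along segments from $\theta^0$. The Lebesgue point condition ensures that statistics chosen at $\theta^0$ remain nearly optimal at most nearby parameters. We can now state the two main results of the section.

\begin{thm}\label{thm:rate}
Under Assumptions \ref{A:reg} and \ref{A:id}, $\sqrt L(\hat\theta_L-\theta^0)=O_\pr(1)$ for every $\theta^0\in\Theta$.
\end{thm}
\begin{proof}
Fix $\veps>0$ and take $A_L$ from Assumption \ref{A:id}. Divide each side of $\Theta$ into $\lceil\sqrt L\rceil$ equal parts. On $\{V_L\le L/\veps\}$, the inequality $Z_L(\hat\theta_L)\ge1$ implies $\sup_eZ_L\ge c_\veps>0$ for one of the two edges $e$, parallel to the $\rho$-axis, of the cell containing $\hat\theta_L$. There are $O(k)$ edges whose distance from $\theta^0$ lies between $k/\sqrt L$ and $(k+1)/\sqrt L$. For each of them, Lemma \ref{lem:subset} bounds the probability of this event, intersected with $A_L$, by $C_\veps k^{-3}$. Summing over $k$ gives, for large $b$,
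\[
 \limsup_L\pr(\sqrt L|\hat\theta_L-\theta^0|>b)\le C\veps+C_\veps/b.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:normal}
Under Assumptions \ref{A:reg}--\ref{A:dep}, for Lebesgue-almost every $\theta^0\in\Theta$, the matrix $\cI$ is positive definite, \eqref{eq:lan} holds, and
\[
 \sqrt L(\hat\theta_L-\theta^0)=\cI^{-1}\Delta_L+o_\pr(1),\qquad 2\log Z_L(\hat\theta_L)=\Delta_L^\tsp\cI^{-1}\Delta_L+o_\pr(1).
\]
\end{thm}
\begin{proof}
Almost every $\theta^0$ satisfies the condition of Lemma \ref{lem:lan}; fix one that does. Write $z_L(u)=Z_L(\theta^0+u/\sqrt L)$. If $v^\tsp\cI v=0$ for some $v\ne0$, then $z_L(sv)\to1$ in probability for every $s$. The laws at $\theta^0$ and $\theta^0+sv/\sqrt L$ then merge in total variation, which contradicts Assumption \ref{A:id} for large $s$. So $\cI$ is positive definite.

Fix a square $[-b,b]^2$. On any fixed line $u_1=\text{constant}$ in it, Assumption \ref{A:reg}(b) gives $\E\int(\partial_{u_2}\sqrt{z_L})^2\dd u_2\le Cb$. Hence $\sqrt{z_L}$ is $1/2$-H\"older on that line with an $O_\pr(1)$ constant, and \eqref{eq:lan} holds uniformly on the line. Take finitely many such lines with spacing $\delta$. By Assumption \ref{A:reg}(c),
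\[
 \sup_{[-b,b]^2}(\log z_L-q_L)\le o_\pr(1)+\delta\,O_\pr(1)+\delta^2V_L/(8L).
\]
Since $\delta$ is arbitrary, the left side is at most $o_\pr(1)$. Also $\max\log z_L\ge\max q_L-o_\pr(1)$, by \eqref{eq:lan} on fine finite grids and tightness of $\Delta_L$. By Theorem \ref{thm:rate}, $\hat u=\sqrt L(\hat\theta_L-\theta^0)$ is tight. Therefore
\[
 \max q_L-o_\pr(1)\le\log z_L(\hat u)\le q_L(\hat u)+o_\pr(1).
\]
Both conclusions follow, since $q_L$ is a strictly concave quadratic maximized at $\cI^{-1}\Delta_L$.
\end{proof}

\section{Application to the coalescent with recombination}\label{sec:appl}
\subsection{Model and likelihood}
Fix $n\ge2$; constants may now depend on $n$. The ancestral process on an interval $I$ runs backward in time. Its state is a finite set of lineages. A lineage $a$ carries a piecewise constant map $D_a$ from $I$ to subsets of $\{1,\dots,n\}$, which lists its descendants at each site. Its \emph{material} is $\{x:D_a(x)\ne\emptyset\}$. Initially there are $n$ lineages with $D_i\equiv\{i\}$. There are three kinds of event.
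\begin{enumerate}
\item Each pair of lineages \emph{merges} at rate one, and the sets are united. Sites at which the union is $\{1,\dots,n\}$ are removed from the material, and a lineage without material is dropped.
\item Each lineage is \emph{cut} into a left and a right part, with intensity $\rho\,\dd x$ on the convex hull of its material.
\item Each lineage \emph{mutates} with intensity $\mu\,\dd x$ on its material, and $(x,D_a(x))$ is recorded.
\end{enumerate}
The process ends at the time $\tau$ when no lineages remain. The recorded pairs are the data $Y$. This is the infinite-sites model with constant population size, and the conventional scaled rates per unit length are $2\mu$ and $2\rho$. For $n=2$ the labels are ancillary, so the case of one unphased diploid genome is included.

The rates show that restricting the process to fewer sites or fewer chromosomes gives a process of the same kind, which is Markov with respect to the full history. In particular, $Y$ is defined on the whole line and is invariant under shifts and reflections.

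On an interval of length $R$, the number $K_t$ of lineages is dominated by the chain with birth rate $\rho Rk$ and death rate $k(k-1)/2$, stopped at one. Standard facts about this chain, and about the Yule process obtained by ignoring deaths, give
\begin{equation}\label{eq:bd}
 \E_\theta\tau\le2e^{2\rho R},\qquad \E_\theta K_t^k\le C_ke^{k\rho Rt}.
\end{equation}
They also show that, for fixed $R$, the variables $\tau$ and $\int K_t\dd t$ and the number of events have exponential tails, locally uniformly in $\theta$.

Let $b_D(x)$ be the length of the branch with descendant set $D$ in the tree at $x$, and let $B=\int_0^L\sum_Db_D(x)\dd x$. Given the genealogy, the mutations form a Poisson process. The density of $y=\{(x_i,D_i)\}_{i\le k}$ is therefore
\begin{equation}\label{eq:lik}
 p_\theta(y)=\mu^k\,\E_\rho\Big[e^{-\mu B}\prod_{i=1}^kb_{D_i}(x_i)\Big].
\end{equation}

Let $\chi_I$ indicate that every two chromosomes differ somewhere in $I$. For a given pair, the expected fraction of sites with $T_x\le t$ is at most $t$. By Markov's inequality, the pair agrees throughout $[0,r)$ with probability at most $2t+e^{-\mu rt}$. Hence $\chi_I$ has the properties required in Section \ref{sec:theory}.

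We analyze a function $F$ of the process on an interval of length $R\ge1$, with $|F|\le1$, through its martingale $M_t=\E_\theta[F\mid\text{history up to time }t]$. This martingale depends only on the restricted history. It is absolutely continuous between the events of that history, so for two such functions $\cov_\theta(F,F')=\E_\theta\sum_t\Delta M_t\Delta M'_t$. If $F$ is admissible and the first event in its interval is a merge at time $t$, then
\begin{equation}\label{eq:early}
 |\Delta M_t|\le C\min(1,Rt).
\end{equation}
Indeed, two chromosomes then agree on the interval, so $M_t=0$. Moreover $|M_{t-}|\le\min(1,e^{CRt}-1)$, because $\E_\theta F=0$ and the probability of no event before $t$ is at least $e^{-CRt}$.

\subsection{Subcollection selection}
For Assumption \ref{A:id} we keep only chromosomes 1 and 2, and only the windows $[2j-2,2j-1)$, $j\le m=\lfloor L/2\rfloor$. Let $W_j$ be the data for this pair in window $j$, shifted to $[0,1)$. The $W_j$ are dependent, but the following bound is of the same order as for independent variables.

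\begin{lem}\label{lem:six}
If $|f|\le1$, $f(\emptyset)=0$ and $\E_\theta f(W_1)=0$, then $\E_\theta\{\sum_{j\le m}f(W_j)\}^6\le Cm^3$.
\end{lem}

The proof is in Appendix \ref{app}. It bounds the number of windows that a single merge can affect.

The condition $f(\emptyset)=0$ means that we learn only about $Q_\theta$, the law of $W_1$ given $W_1\ne\emptyset$. That is enough. The ratio of the second to the first factorial moment density of the sites is unchanged by this conditioning, and equals
\begin{equation}\label{eq:h}
 h_\theta(x)=2\mu\{1+\cov(T_0,T_x)\}.
\end{equation}
By \eqref{eq:cov}, $h_\theta(0)=4\mu$ and $h_\theta'(0+)=-8\mu\rho/3$. These two numbers are an injective function of $\theta$ with nonsingular Jacobian.

\subsection{Asymptotic normality}
We verify the assumptions in turn. The main step for Assumption \ref{A:reg} is a general inequality for hidden Markov chains. Write $\mathrm{MI}$ for mutual information.

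\begin{lem}\label{lem:fisher}
Let $(\eta_x)$ be a stationary Markov chain on a finite set, with generator $\rho G$, where $G$ is reversible with respect to the stationary law $\pi>0$. At positions $x_1<\dots<x_m$, let $Y_k$ be drawn conditionally independently from a strictly positive probability vector $p(\cdot\mid\eta_{x_k})$. If $G$, $\pi$ and $p$ do not depend on $\rho$, then the Fisher information for $\log\rho$ in $(Y_1,\dots,Y_m)$ is at most $\frac12\sum_k\mathrm{MI}(\eta_{x_k};Y_k)$.
\end{lem}
\begin{proof}
Let $u(\eta,y)$ be the probability that the observations at or to the right of $x$ equal $y$, given $\eta_x=\eta$. Put $w=\rho\,\partial_\rho u$, $S=w/u$ and $\bar u=\sum_\eta\pi u$. We move $x$ to the left and follow
\[
 \Phi=\sum_{\eta,y}\pi uS^2,\qquad H=\sum_{\eta,y}\pi u\log(u/\bar u).
\]
Both vanish to the right of $x_m$. Between observations, with a dot for the derivative in the direction of motion, $\dot u=\rho Gu$ and $\dot w=\rho Gw+\rho Gu$, while $\bar u$ is constant. The quantity $c=\rho\pi(\eta)G(\eta,\eta')$ is symmetric in $\eta\ne\eta'$. Let primes denote values at $\eta'$, and sum over $y$ and ordered pairs. Symmetry gives
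\begin{align*}
 \dot\Phi&=-\tfrac12\sum c(u+u')(S'-S)^2-\sum c(S'-S)(u'-u)\le\tfrac12\sum c\,\frac{(u'-u)^2}{u+u'},\\
 \dot H&=-\tfrac12\sum c(u'-u)(\log u'-\log u)\le-\sum c\,\frac{(u'-u)^2}{u+u'}.
\end{align*}
Thus $\Phi+H/2$ does not increase between observations. At $x_k$, both $u$ and $w$ are multiplied by $p(y_k\mid\eta)$, which leaves $\Phi$ unchanged. The mutual information $H$ increases by $\mathrm{MI}(\eta_{x_k};Y_k\mid Y_{k+1},\dots,Y_m)$. This is at most $\mathrm{MI}(\eta_{x_k};Y_k)$, because $Y_k$ is independent of the other observations given $\eta_{x_k}$. Since $H\ge0$, the final value of $\Phi$ is at most the claimed bound. It dominates the Fisher information by the Cauchy--Schwarz inequality, since $\pi$ does not depend on $\rho$.
\end{proof}

\begin{lem}\label{lem:reg}
Assumptions \ref{A:reg} and \ref{A:dep}(b) hold.
\end{lem}
\begin{proof}
The law of the genealogy at $\rho$ has density $(\rho/\rho_*)^{k_c}e^{-(\rho-\rho_*)A}$ with respect to that at $\rho_*$. Here $k_c$ is the number of cuts and $A\le L\int K_t\dd t$ is the integrated length of the hulls. The exponential tails noted above allow differentiation under the expectation in \eqref{eq:lik}, which gives Assumption \ref{A:reg}(a). That expectation is log-convex in $\mu$, so part (c) holds with $V_L=Ck$. The score for $\mu$ is $\E_\theta[k/\mu-B\mid Y]$, whose second moment is at most $\E_\theta B/\mu\le CL$.

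For $\rho$ we use a Wright--Fisher approximation. Take $\lceil N^{3/2}\rceil$ generations of $N$ individuals, each generation lasting $1/N$. At each position $x$, every individual has a parent in the next older generation. As $x$ moves, the parents are redrawn uniformly and independently, each at rate $\rho/N$. The array $\eta_x$ of all parents is a finite Markov chain with generator $\rho G$, reversible with respect to the uniform law. It determines the tree of $n$ fixed individuals at $x$, truncated at the last generation, and hence branch lengths $b_D$. At each position $(k+\frac12)/N$, emit the nonempty proper subset $D$ with probability $\mu(b_D+N^{-1})/N$, and otherwise emit nothing.

Trace a bounded number of lineages on a bounded interval back one generation. Single merges and cuts have probabilities $1/N$ times their rates in the ancestral process, up to $O(N^{-2})$, and other changes have probability $O(N^{-2})$. The ancestral process has finitely many events, so the emitted data converge weakly to $Y$ as $N\to\infty$. This is the usual derivation of the model \cite{Hudson}.

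The $b_D$ have second moments bounded uniformly in $N$. The mutual information between $\eta_x$ and one emission is at most the mean chi-squared divergence from any fixed law. Choosing the law that gives each $D$ probability $\mu/N$ bounds it by $C/N$. By Lemma \ref{lem:fisher}, the Fisher information for $\log\rho$ is at most $CL$, uniformly in $N$. The squared Hellinger distance between the laws at $\rho$ and $\rho'$ is thus at most $CL|\rho-\rho'|^2$. Hellinger distance is weakly lower semicontinuous, so this bound holds for $Y$. Fatou's lemma then gives Assumption \ref{A:reg}(b).

Finally, in the approximation, the data on the two sides of an integer $x$ are independent given $\eta_x$, and have the same conditional law up to reflection. Hence $\cov(F,G)$ is the covariance of $\E[F\mid\eta_x]$ and $\E[G\mid\eta_x]$, and $\cov(F,F\circ\sigma)$ is the variance of $\E[F\mid\eta_x]$. The inequality in Assumption \ref{A:dep}(b) follows from Cauchy--Schwarz. It passes to the limit for bounded continuous functions, and extends to bounded measurable ones by $L^2$ approximation.
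\end{proof}

\begin{lem}\label{lem:cov}
Let $F$ and $F'$ be functions, bounded by one, of the ancestral process restricted to two intervals of length $R\ge1$ at distance $g\ge1$. Their martingales satisfy
\[
 \E_\theta\sum_t|\Delta M_t\Delta M_t'|\le C\{(R/g)^{3/2}+1/g\},
\]
and $1/g$ can be omitted if both functions are admissible. In particular, Assumption \ref{A:dep}(a) holds.
\end{lem}

\begin{lem}\label{lem:clt}
Assumption \ref{A:dep}(c) holds.
\end{lem}

Both proofs are in Appendix \ref{app}. The two martingales jump together only when two lineages merge that both have material in both intervals. Such lineages are cut apart at rate at least $\rho g$. The delicate point is to obtain a constant that does not depend on $R$, as Lemma \ref{lem:local} requires.

\begin{lem}\label{lem:id}
Assumption \ref{A:id} holds.
\end{lem}
\begin{proof}
By \eqref{eq:h}, $Q_\theta$ determines $\theta$. Suppose the derivative of $Q_\theta(f)$ at $\theta^0$ in a direction $v$ vanishes for all bounded $f$. The number of points in $W_1$ has bounded moments of every order. By truncation and Assumption \ref{A:reg}(b), applied with $n=2$ and $L=1$, the derivative also vanishes for sums of bounded functions over points and over pairs of points. So the derivative of $h_\theta$ in direction $v$ vanishes, which forces $v=0$.

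Hence finitely many bounded functions have an injective derivative at $\theta^0$, and separate $\theta^0$ from its neighbors at a linear rate. By compactness, finitely many more separate it from the rest of $\Theta$. We obtain $f^1,\dots,f^k$, bounded by $1/2$ and zero at $\emptyset$, such that
\[
 \max_i|Q_\theta(f^i)-Q_{\theta^0}(f^i)|\ge c|\theta-\theta^0|,\qquad\theta\in\Theta.
\]
Let $O_L$ be the number of nonempty windows, and put $U_i(\theta)=\sum_jf^i(W_j)-Q_\theta(f^i)O_L$. Lemma \ref{lem:six} gives $\E_\theta U_i(\theta)^6\le Cm^3$. By Lemma \ref{lem:cov}, $O_L/m\to q=\pr_{\theta^0}(W_1\ne\emptyset)>0$ in probability under $\theta^0$. Take
\[
 A_L=\{O_L\ge qm/2,\ \max_i|U_i(\theta^0)|\le b\sqrt m\},
\]
with $b$ so large that $\liminf\pr_{\theta^0}(A_L)\ge1-\veps$. On $A_L$ we have $\max_i|U_i(\theta)|\ge cm|\theta-\theta^0|-b\sqrt m$. Markov's inequality under $\pr_\theta$ gives the required bound when $\sqrt L|\theta-\theta^0|$ exceeds a large constant, and otherwise the bound is trivial.
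\end{proof}

\begin{thm}\label{thm:main}
Fix $n\ge2$ and a compact rectangle $\Theta\subset(0,\infty)^2$. Let $\hat\theta_L$ maximize the likelihood \eqref{eq:lik} over $\Theta$.
\begin{enumerate}
\item For every $\theta^0\in\Theta$, $\hat\theta_L-\theta^0=O_\pr(L^{-1/2})$. No estimator of either coordinate has a faster rate uniformly on a neighborhood of $\theta^0$.
\item For Lebesgue-almost every $\theta^0\in\Theta$, the model is locally asymptotically normal with positive definite information $\cI(\theta^0)$, and
\[
 \sqrt L(\hat\theta_L-\theta^0)\Rightarrow\rN\{0,\cI(\theta^0)^{-1}\},\qquad 2\log Z_L(\hat\theta_L)\Rightarrow\chi^2_2.
\]
At such $\theta^0$ the MLE is regular and attains the bound of the convolution theorem.
\end{enumerate}
\end{thm}
\begin{proof}
Lemmas \ref{lem:reg}--\ref{lem:id} verify Assumptions \ref{A:reg}--\ref{A:dep}, so Theorems \ref{thm:rate} and \ref{thm:normal} apply. The lower bound follows from \eqref{eq:hell} by comparing two parameters at distance $c/\sqrt L$. Regularity and efficiency follow from \eqref{eq:lan}, the expansion of $\hat\theta_L$ and Le Cam's third lemma \cite[Chapters 6 and 8]{vdV}.
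\end{proof}

\section{Discussion}\label{sec:disc}
Although the genealogies have long memory, the full likelihood has the classical rate, and at almost every parameter it yields asymptotically valid likelihood ratio confidence regions. The extra logarithm in the variance of Watterson's estimator is therefore not a feature of the model. Subcollections played two roles. A single pair of chromosomes confined the MLE to a neighborhood of radius $O_\pr(L^{-1/2})$. Short intervals of the whole sample then accounted for all of the score. The second fact suggests that estimating equations on short intervals can approach full efficiency, provided they discard intervals on which two chromosomes agree.

The main limitation is the null set in the second part of Theorem \ref{thm:main}. It contains no interior point at which $\cI_{11}$ and $\cI_{22}$ are both continuous. Proving continuity would remove it, but we have shown only lower semicontinuity. The rate of the MLE and the normal limit of the score have no such exception. We also have no closed form for $\cI$, and we have not treated changing population size, population structure or growing $n$.

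\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:lan}]
Let $f$ be a bounded function of the data in $[0,r)$ that vanishes when $\chi=\chi_{[0,r)}$ does. Put $f^\theta=f-\chi\,\E_\theta f/\E_\theta\chi$. Then $f^\theta\in\cA_\theta$, and every member of $\cA_\theta$ has this form. The function
\[
 \theta\mapsto2\ell_{\theta,i}(f^\theta)-\|f^\theta\|_\theta^2=\cI_{ii}(\theta)-\|t_i(\theta)-f^\theta\|_\theta^2
\]
is continuous, since means are continuously differentiable and the series defining the norm converges uniformly. Its supremum over $f$ is $\cI_{ii}$, which is therefore lower semicontinuous.

Fix $\veps\in(0,1)$. Choose $f^1,f^2\in\cA_{\theta^0}$, on a common interval $[0,r)$, with $\|t_i-f^i\|_{\theta^0}\le\veps$. Put $X_L=L^{-1/2}(\Sigma_Lf^1,\Sigma_Lf^2)^\tsp$. Lemma \ref{lem:local} gives $\E|X_L-\Delta_L|\le C\veps+o(1)$. By Assumption \ref{A:dep}(c), $X_L$ is asymptotically centered normal with covariance $\cI+O(\veps)$. Since $\veps$ is arbitrary, $\Delta_L\Rightarrow\rN(0,\cI)$.

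Now let $\theta^0$ be an interior Lebesgue point, and put $e(\theta)=\sum_i\|t_i(\theta)-(f^i)^\theta\|_\theta$. This function is bounded. By the continuity just shown, its averages over shrinking balls around $\theta^0$ have upper limit at most $2\veps$.

Let $\Gamma_{ij}=\ell_{\theta^0,j}(f^i)=\cI_{ij}+O(\veps)$. For $|u|\le b$ and $s\in[0,1]$, put $\theta_s=\theta^0+su/\sqrt L$. Uniformly in $s$ and $u$, we have $\sqrt L\,\E_{\theta_s}f^i=s(\Gamma u)_i+o(1)$. Also $L^{-1}\Sigma_L\chi-\E_{\theta_s}\chi\to0$ in $L^2(\pr_{\theta_s})$, by Assumption \ref{A:dep}(a). Lemma \ref{lem:local}, applied at $\theta_s$ to $(f^i)^{\theta_s}$, now gives
\[
 \partial_sp_{\theta_s}=p_{\theta_s}(u^\tsp X_L-s\,u^\tsp\Gamma u+R_s),\qquad \E_{\theta_s}|R_s|\le Cb\,e(\theta_s)+o(1).
\]
With $\tilde q_s=s\,u^\tsp X_L-s^2u^\tsp\Gamma u/2$, this reads $\partial_s(p_{\theta_s}e^{-\tilde q_s})=p_{\theta_s}e^{-\tilde q_s}R_s$. Integrate over $s$ and over the event $\{|X_L|\le a\}$. Writing $z_L(u)=Z_L(\theta_1)$, we obtain
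\[
 \E\big[|z_L(u)-e^{\tilde q_1}|;\,|X_L|\le a\big]\le C_{a,b}\int_0^1e(\theta_s)\dd s+o(1),
\]
where $C_{a,b}$ does not depend on $\veps$. By dominated convergence in $s$, the integral of the right side over $|u|\le b$ has upper limit at most $C_{a,b}\veps$. Moreover, $\E|\tilde q_1-q_L(u)|\le C_b\veps+o(1)$ and $\limsup_L\pr(|X_L|>a)\le C/a^2$. Letting $L\to\infty$, then $\veps\to0$, then $a\to\infty$, gives
\[
 \int_{|u|\le b}\E\min\big\{1,|\sqrt{z_L(u)}-e^{q_L(u)/2}|\big\}\,\dd u\to0.
\]
The integrand is equicontinuous in $u$, by \eqref{eq:hell} and tightness of $\Delta_L$. It therefore tends to zero at every $u$, which is \eqref{eq:lan}.
\end{proof}

In the remaining proofs, all probabilities are under an arbitrary $\theta\in\Theta$.

\begin{proof}[Proof of Lemma \ref{lem:cov}]
The left side is at most one by Cauchy--Schwarz, so we may assume that $g/R$ exceeds a large constant. Put $\gamma=\rho g$ and $J=R^{3/4}g^{1/4}$. Then $J/R$ is large, $J\le\gamma$ and $g\ge2R$. Call the lineages of the two restrictions left and right lineages. A left and a right lineage are \emph{linked} if they are parts of the same lineage of the full process.

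\emph{Weights.} Give each left lineage a weight $w\ge1$, determined by the left history, as follows. Initially $w=1$, and between events $\dot w=\gamma(1-w)$. Weights add at a merge. At a cut, the part nearer the gap inherits the weight, and the other part gets weight one. Define right weights $w'$ symmetrically. Let $\zeta$ be the first time that the total weight on either side exceeds $J$.

The total weight on one side is $K+X$, where $K$ is the number of lineages. The process $X$ starts at zero, decays at rate $\gamma$, and increases only at merges, by at most one. The drift of $e^K$ is at most
\[
 e^KK\{(e-1)\rho R-(1-e^{-1})(K-1)/2\}\le e^{CR}.
\]
While $K\le J/2$, the drift of $e^X$ is at most $e^X(J^2/4-\gamma X)\le J^2e^{J/4}$. Optional stopping and \eqref{eq:bd} give
\[
 \pr(\zeta<\infty)\le Ce^{-J/2}(e^{CR}+J^2e^{J/4})e^{2\rho R}\le Ce^{-J/8}\le C(R/g)^{3/2}.
\]
Given the history up to $\zeta$, both remaining quadratic variations have mean at most one. So the jumps after $\zeta$ contribute at most $\pr(\zeta<\infty)$.

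\emph{Links given the left history.} For a left lineage $a$, let $z(a)$ be the weight of the right lineage linked to it, or zero if there is none. We claim that, for distinct left lineages $a,b$ at time $t$,
\begin{equation}\label{eq:link}
 \E[z(a)z(b);\,t<\zeta\mid\text{left history}]\le(ne^{-\gamma t}+J/\gamma)^2w(a)w(b).
\end{equation}
Each left event corresponds to exactly one event of the full process, whose rate depends only on the left state. Given the left history, all other events therefore occur at their original rates.

For $s\le t$, let $P_a(s)$ be the set of left lineages at time $s$ that lead to $a$ when one follows merges and always takes the nearer part at a cut. The sets $P_a(s)$ and $P_b(s)$ are disjoint. The dynamics of the weights give
\begin{equation}\label{eq:w}
 w(a)\ge\gamma\int_0^t|P_a(s)|e^{-\gamma(t-s)}\dd s.
\end{equation}
Let $z_a(s)$ be the sum of $z$ over $P_a(s)$, so that $z_a(0)\le n$ and $z_a(t)=z(a)$. This sum does not increase at left events or through the decay of weights. It increases only when a member of $P_a(s)$ merges with an unlinked right lineage, and then by at most the weight of that lineage. Before $\zeta$, these events contribute drift at most $J|P_a(s)|$. Cuts in the gap contribute drift $-\gamma z_a(s)$. No event other than a left event changes both $z_a$ and $z_b$. Put
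\[
 \psi_a(s)=z_a(s)e^{-\gamma(t-s)}+J\int_s^t|P_a(v)|e^{-\gamma(t-v)}\dd v.
\]
It follows that $\psi_a\psi_b$, stopped at $\zeta$, is a nonnegative supermartingale given the left history. By \eqref{eq:w}, $\psi_a(0)\le(ne^{-\gamma t}+J/\gamma)w(a)$. This proves \eqref{eq:link}.

\emph{Common jumps.} Let $\delta_t(a,b)$ be the jump of $M$ that a merge of $a$ and $b$ at time $t$ would cause, and define $\delta'_t$ similarly. The function $\delta_t$ depends only on the left history, and $\int\E\sum_{\{a,b\}}\delta_t(a,b)^2\dd t\le1$. The martingales jump together only when $a$ and $b$ merge while linked to some $a'$ and $b'$. For such a pair,
\[
 2|\delta_t\delta'_t|\le\delta_t^2\,\frac{w'(a')w'(b')}{w(a)w(b)}+\delta_t'^2\,\frac{w(a)w(b)}{w'(a')w'(b')}.
\]
The first numerator is $z(a)z(b)$. By \eqref{eq:link}, the first term contributes, up to time $\zeta$, at most
\[
 2(J/\gamma)^2+2n^2\int_0^\infty e^{-2\gamma t}\,\E\sum_{\{a,b\}}\delta_t(a,b)^2\,\dd t.
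\]
The second term is symmetric. We have $(J/\gamma)^2\le C(R/g)^{3/2}$. The expectation in the integral is at most $2\E K_t^2\le Ce^{2\rho Rt}$, so the integral is at most $C/g$.

If $F$ is admissible, use \eqref{eq:early} on the event that no left event has occurred before $t$. The complement has probability at most $CRt$, and there we use Cauchy--Schwarz and \eqref{eq:bd}. The expectation is then at most $C(Rt)^{1/2}e^{2\rho Rt}$, and the integral is at most $CR^{1/2}g^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Constants here may depend on $f$. Let $\delta_{j,e}$ be the jump of the martingale of $f_j$ at event $e$. Let $M$ be the martingale of $L^{-1/2}\Sigma_Lf$, and put $\sigma^2=\|f\|_\theta^2$. By Lemma \ref{lem:cov},
\begin{equation}\label{eq:sum}
 \E\sum_e|\delta_{j,e}\delta_{k,e}|\le C(1+|j-k|)^{-3/2}.
\end{equation}
For fixed $d$, the variables $\sum_e\delta_{j,e}\delta_{j+d,e}$ are stationary in $j$, have mean $\E[ff_d]$, and depend on bounded intervals. After truncation, their covariances tend to zero by Lemma \ref{lem:cov}, so they obey the law of large numbers in $L^1$. With \eqref{eq:sum}, this shows that the quadratic variation $[M]_\infty$ tends to $\sigma^2$ in $L^1$.

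Put $\bar\delta_e=\sum_j|\delta_{j,e}|$. In the expansion of $\bar\delta_e^2$, the terms with $|j-k|\le d$ sum to at most $Cd\,\bar\delta_e$. Hence $\bar\delta_e^2\le Cd^2+2\sum_{|j-k|>d}|\delta_{j,e}\delta_{k,e}|$. By \eqref{eq:sum}, $\E\max_t|\Delta M_t|^2\le Cd^2/L+Cd^{-1/2}$ for every $d\ge1$, so this expectation tends to zero.

We finish by the argument of McLeish \cite{McLeish}. Stop $M$ when $[M]$ first exceeds $\sigma^2+1$, which happens with probability tending to zero. For real $s$, put $\Pi_t=\prod_{v\le t}(1+is\Delta M_v)e^{-is\Delta M_v}$. The stochastic exponential $e^{isM_t}\Pi_t$ is a local martingale bounded in modulus by $C_s(1+\max_v|\Delta M_v|)$, so its terminal mean is one. Since $\Pi_\infty\to e^{s^2\sigma^2/2}$ in $L^1$, we get $\E e^{isM_\infty}\to e^{-s^2\sigma^2/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:six}]
We work with the process for $n=2$. Let $\delta_{j,e}$ be the jump of the martingale of $f(W_j)$ at event $e$, and put $\bar\delta_e=\sum_j|\delta_{j,e}|$. Let $\kappa_j$ be the number of events in the restriction to window $j$. The Burkholder, Minkowski and H\"older inequalities give
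\[
 \Big\|\sum_jf(W_j)\Big\|_6^2\le C\sum_j\Big\|\sum_e|\delta_{j,e}|\bar\delta_e\Big\|_3
 \le C\sum_j\|\kappa_j^{3/4}\|_{12}\Big(\E\sum_e\delta_{j,e}^4\bar\delta_e^4\Big)^{1/4}.
\]
All jumps are at most two, and $\kappa_j$ has exponential tails. Expanding $\bar\delta_e^4$, it suffices to show that, for windows $j_1<\dots<j_k$ with $2\le k\le5$ and $g_i=j_{i+1}-j_i$,
\begin{equation}\label{eq:multi}
 \E\sum_e\prod_{i\le k}|\delta_{j_i,e}|\le C\prod_{i<k}g_i^{-1.06}.
\end{equation}
Indeed, the right side is summable over all such sets containing a given window.

Put $J=(\max_ig_i)^{1/100}$. Let $\zeta$ be the smaller of $J$ and the first time that one of the $k$ windows has had more than $J$ events. By the exponential tails, events after $\zeta$ contribute at most $Ce^{-cJ}$, which satisfies \eqref{eq:multi}. Before $\zeta$, each of the windows meets at most $3J$ lineages.

For $i<k$, let $n_i$ be the number of lineages with material both in window $j_i$ and in one of $j_{i+1},\dots,j_k$. For $i\le k$, let $\xi_i$ indicate that window $j_i$ has had a cut or a mutation. An event that affects all $k$ windows is a merge and requires $n_i\ge2$ for all $i<k$. Before $\zeta$, such merges occur at rate at most $CJ^2$. At such a merge, \eqref{eq:early} gives $|\delta_{j_i,e}|\le C(\bar t+\xi_i)$, where $\bar t=\min(t,1)$.

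Each event increases at most one of the variables $n_i,\xi_i$, and by at most one. To see this, note that cuts and mutations increase no $n_i$ and occur in at most one window. A merge changes no $\xi_i$. If the last selected windows met by the two merging lineages are $j_i$ and $j_{i'}$ with $i\le i'$, then only $n_i$ can increase.

Before $\zeta$, each $n_i$ increases at rate at most $CJ^2$, and each $\xi_i$ at rate at most $C$. Cuts between windows $j_i$ and $j_{i+1}$ decrease $n_i$ at rate at least $\rho g_in_i$. These cuts are distinct events for distinct $i$, and they increase none of the variables. By thinning and adding independent events, we can therefore dominate all the variables up to $\zeta$ by mutually independent processes. The process dominating $n_i$ is an $M/M/\infty$ queue started at two, with arrival rate $CJ^2$ and service rate $\rho g_i$. The process dominating $\xi_i$ jumps to one at rate $C$.

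The queue has at least two customers at time $t$ with probability at most $C(e^{-2\rho g_it}+J^4g_i^{-2})$. Thus the events up to $\zeta$ contribute at most
\[
 CJ^2\int_0^J\bar t^{\,k}\prod_{i<k}(e^{-2\rho g_it}+J^4g_i^{-2})\,\dd t.
\]
Now $\bar t^{\,5/4}e^{-2\rho gt}\le Cg^{-5/4}$, and $k\ge5(k-1)/4$ since $k\le5$. The display is therefore at most $CJ^{19}\prod_{i<k}g_i^{-5/4}$, which gives \eqref{eq:multi}.
\end{proof}

\end{document}
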